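\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\hD}{\hat{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\textbf{\textsc{Occupation times of\\ Ornstein-Uhlenbeck type processes related to\\ drifting or oscillating L\'evy processes}}}
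\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a positive self-similar Markov process with infinite lifetime, $\xi$ its underlying L\'evy process, and $U(t)\coloneqq \e^{-t}X(\e^t-1)$. Assuming that $\xi$ drifts to $\infty$, Bertoin determined when the occupation times of $U$ have a non-degenerate limit law under a normalization that is regularly varying with index in $(0,1)$. We remove the assumption on $\xi$ and the assumption on the normalization. The process $U$ is Harris recurrent, with an explicit invariant measure, and its occupation times are almost surely asymptotically proportional to the first passage times of the ladder height subordinator of $\xi$. They have a non-zero limit law under some normalization if and only if $\xi$ satisfies Sinai's condition. We then characterize Sinai's condition in terms of the L\'evy-Khintchine triple of $\xi$.
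\end{abstract}

\section{Introduction}

Consider a real-valued L\'evy process $(\xi_t)_{t\geq 0}$ with $\limsup_{t\to\infty}\xi_t=\infty$ a.s., so that $\xi$ either drifts to $\infty$ or oscillates. Then
$$I(t)\coloneqq\int_0^t\exp(\xi_s)\,\dd s$$
increases to $\infty$; call $\tau$ its inverse. For $x>0$, the formula $X(t)\coloneqq x\exp(\xi_{\tau(t/x)})$ defines a self-similar Markov process on $(0,\infty)$ with index $1$ and infinite lifetime. By Lamperti \cite{La}, all non-constant such processes are of this form. Our subject is the time-homogeneous Markov process
\begin{equation}\label{e:U}
U(t)\coloneqq \e^{-t}X(\e^t-1),\qquad t\geq 0.
\end{equation}
The case of a deterministic $\xi$ is trivial and is excluded throughout.

A finite invariant measure for $U$ is provided by the entrance law of $X$ from $0+$, when there is one. Lattice cases aside, this happens exactly when the ascending ladder height subordinator $H$ of $\xi$ has finite mean; see \cite{BY2,CC,CKPR}. Less is known when $\E(H_1)=\infty$. Caballero and Rivero \cite[Proposition 2]{CR} obtained Mittag-Leffler limits for the clock $\int_0^t\dd s/U(s)$ when $\xi$ is a subordinator. For $\xi$ drifting to $\infty$, Bertoin \cite{B} showed that $U$ is topologically recurrent and described its invariant measure $\nu$ (see also Rivero \cite{Riv2}). His main result, Theorem 4.1 in \cite{B}, reads as follows. Suppose that $\xi$ drifts to $\infty$, that $\xi_1\notin L^1(\pr)$, and that $a$ is regularly varying with index $\alpha\in(0,1)$ and asymptotic inverse $b$. Then, for $f\in L^1(\nu)$ with $\langle\nu,f\rangle\neq0$,
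\begin{equation}\label{e:occ}
\frac1{a(t)}\int_0^tf(U(s))\,\dd s
\end{equation}
has a non-degenerate limit law if and only if $\xi_t/b(t)$ has one.

We determine all the limit laws of \eqref{e:occ}, for every $\xi$, every positive function $a$ and every starting point. We first show that $U$ is always Harris recurrent and compute its invariant measure $\nu$. We also show that, without any regularity assumption,
$$\lim_{t\to\infty}\frac1{\ell(t)}\int_0^tf(U(s))\,\dd s=\langle\nu,f\rangle\quad\text{a.s.},\qquad\text{where }\ell(t)\coloneqq\inf\{s:H_s>t\}.$$
It follows that \eqref{e:occ} has a non-zero limit law for some $a$ if and only if the Laplace exponent $\phi$ of $H$ is regularly varying at $0+$, with an index $\alpha\in[0,1]$. Then $a(t)$ is asymptotically proportional to $1/\phi(1/t)$ and the limit is Mittag-Leffler with parameter $\alpha$. In the oscillating case, this can happen even though no rescaling $\xi_t/b(t)$ has a non-degenerate limit, so the criterion of \cite{B} does not extend as it stands.

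Regular variation of $\phi$ with index $\alpha$ is equivalent to Sinai's condition
$$\lim_{z\to\infty}\int_0^\infty\pr(z<\xi_t\leq\lambda z)\,\frac{\dd t}t=\alpha\ln\lambda\qquad\text{for all }\lambda>1;$$
see Rivero \cite{Riv}, and Greenwood, Omey and Teugels \cite{GOT} for random walks. As Rivero notes, one would rather have a condition on the characteristics of $\xi$. He gives criteria of that kind under additional hypotheses, and Uchiyama \cite{Uch} gives sufficient conditions for random walks when $\alpha=1$, but we have not found a general characterization in the literature. We provide one. For $0<\alpha<1$, it states that the generator of $\xi$ nearly annihilates increments of $x\mapsto(-x)_+^\alpha$ far to the left of the origin. The resulting Darling-Kac criterion can thus be read off the L\'evy-Khintchine triple.

As in \cite{B}, we use Patie's time substitution \cite{Patie}, which relates $U$ to a generalized Ornstein-Uhlenbeck process $V$. When $\xi$ oscillates, $V$ has no stationary law, and we observe it at ladder times instead. This device is borrowed from the study of critical affine recursions; see Babillot, Bougerol and \'Elie \cite{BBE} and Alsmeyer and Iksanov \cite{AI}.

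Section 2 gathers material on ladder processes and exponential functionals. Harris recurrence and the almost sure theorem are proved in Section 3. Section 4, which does not depend on Section 3, deals with Sinai's condition. The main theorem is stated and proved in Section 5.

\section{Background on ladder processes and exponential functionals}

We write $\E(\e^{i\theta\xi_t})=\e^{-t\Psi(\theta)}$, with
$$\Psi(\theta)=-i\beta\theta+\frac{\varsigma^2\theta^2}2+\int_\R\left(1-\e^{i\theta y}+i\theta y\one_{\{|y|\leq1\}}\right)\Pi(\dd y),$$
and $\bar\xi_t\coloneqq\sup_{s\leq t}\xi_s$. The letter $\Theta$ denotes a standard exponential variable, independent of everything else. A \emph{Bernstein function} is the Laplace exponent, not identically zero, of a possibly killed subordinator.

The following facts can be found in \cite[Chapter VI]{Be} and \cite[Chapter 6]{Kyp}. Let $\sigma$ be the inverse local time of $\xi$ at its supremum and $H_t\coloneqq\xi_{\sigma_t}=\bar\xi_{\sigma_t}$. When $0$ is irregular for $[0,\infty)$, the local time is built with auxiliary exponential variables, which we include in the filtration. The $\sigma_t$ are finite stopping times, $\sigma_0=0$, and the blocks
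$$B_n\coloneqq(\xi_{\sigma_{n-1}+s}-\xi_{\sigma_{n-1}})_{0\leq s\leq\sigma_n-\sigma_{n-1}},\qquad n\geq1,$$
are i.i.d. Define $\kappa$ by $\E(\e^{-q\sigma_t-\lambda H_t})=\e^{-t\kappa(q,\lambda)}$, and let $\hat\kappa$ be the exponent of the descending ladder process (the strict one if $\xi$ is compound Poisson). With a suitable normalization of $\hat\kappa$, the Wiener-Hopf factorization states that
\begin{equation}\label{e:WH}
q+\Psi(\theta)=\kappa(q,-i\theta)\hat\kappa(q,i\theta),\qquad q\geq0,\ \theta\in\R,
\end{equation}
and that for $q>0$ and $\lambda,\lambda'\geq0$,
\begin{equation}\label{e:WH2}
\int_0^\infty\e^{-qt}\,\E\left(\e^{-\lambda\bar\xi_t-\lambda'(\bar\xi_t-\xi_t)}\right)\dd t=\frac1{\kappa(q,\lambda)\hat\kappa(q,\lambda')}.
\end{equation}
These two identities hold for any L\'evy process. We set $\phi\coloneqq\kappa(0,\cdot)$ and $\hat\phi\coloneqq\hat\kappa(0,\cdot)$. Both are Bernstein functions, $\phi(0)=0$, and $\hat\phi(0)>0$ if and only if $\xi$ drifts to $\infty$.

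The Bernstein-gamma function of a Bernstein function $\varphi$ is
\begin{equation}\label{e:W}
W_\varphi(z)\coloneqq\lim_{n\to\infty}\frac{\varphi(1)\cdots\varphi(n)\,\varphi(n)^z}{\varphi(z)\varphi(z+1)\cdots\varphi(z+n)},\qquad z>0.
\end{equation}
Patie and Savov \cite[Theorem 2.4]{PS} proved that for $0<z<1$,
\begin{equation}\label{e:PS}
\E\left[\left(\int_0^{\Theta/q}\e^{-\xi_s}\dd s\right)^{z-1}\right]=\hat\kappa(q,0)\,\frac{\Gamma(z)}{W_{\kappa(q,\cdot)}(z)}\,W_{\hat\kappa(q,\cdot)}(1-z).
\end{equation}
This holds for $q>0$, and also for $q=0$ if $\xi$ drifts to $\infty$.

Let $J\coloneqq\int_0^\infty\e^{-H_t}\dd t$. Let $R>0$ be an independent variable with moments $\E(R^n)=\hat\phi(1)\cdots\hat\phi(n)$, as introduced by Bertoin and Yor \cite{BY1}. For $z>0$, one has $\E(J^{z-1})=\Gamma(z)/W_\phi(z)$ and $\E(R^{z-1})=W_{\hat\phi}(z)$; see \cite{PS}. Letting $z\to0$ gives $\E(1/J)=\phi'(0+)=\E(H_1)$. We define two measures on $(0,\infty)$ by
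\begin{equation}\label{e:nu}
\langle\nu,f\rangle\coloneqq\E\left(\frac1J\,f\Big(\frac RJ\Big)\right),\qquad\langle\mu,g\rangle\coloneqq\E\left(\frac1R\,g\Big(\frac JR\Big)\right).
\end{equation}
Thus $\langle\nu,f\rangle=\langle\mu,g\rangle$ when $g(v)=v^{-1}f(1/v)$. With $g_z(v)\coloneqq v^{z-1}$,
$$\langle\mu,g_z\rangle=\frac{\Gamma(z)}{W_\phi(z)}W_{\hat\phi}(1-z)<\infty,\qquad0<z<1,$$
so $\mu$ and $\nu$ are finite on compact sets. If $\xi$ drifts to $\infty$ and the local time is normalized by $\hat\phi(0)=1$, then \eqref{e:PS} shows that $\mu$ is the law of $\int_0^\infty\e^{-\xi_s}\dd s$. In that case $\nu$ is the measure of \cite{B}.

Finally, the generalized Ornstein-Uhlenbeck process started from $v\geq0$ is
$$V_v(t)\coloneqq\e^{-\xi_t}(v+I(t)),\qquad t\geq0.$$
It inherits the strong Markov property from $\xi$.

\begin{lemma}\label{L:back}
\begin{enumerate}
\item[(i)] $\E\left(\int_0^{\sigma_1}\exp(\xi_s-\bar\xi_s)\,\dd s\right)=1/\hat\phi(1)$.
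\item[(ii)] For $0<z<1$,
$$\lim_{q\to0+}\kappa(q,0)\,\E\left(\int_0^{\Theta/q}g_z(V_0(s))\,\dd s\right)=\langle\mu,g_z\rangle.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\lambda=0$ and $\lambda'=1$ in \eqref{e:WH2}, and split the integral at the times $\sigma_n$. This gives
$$\E\left(\int_0^{\sigma_1}\e^{-qs+\xi_s-\bar\xi_s}\dd s\right)=\frac{1-\e^{-\kappa(q,0)}}{\kappa(q,0)\hat\kappa(q,1)},$$
and we let $q\to0$.

(ii) By time reversal, $V_0(t)$ has the law of $\int_0^t\e^{-\xi_s}\dd s$. By \eqref{e:PS} and $\kappa(q,0)\hat\kappa(q,0)=q$, the quantity of interest equals $\Gamma(z)W_{\hat\kappa(q,\cdot)}(1-z)/W_{\kappa(q,\cdot)}(z)$. It therefore suffices that $W_\varphi(z)$ be continuous under pointwise convergence of $\varphi$. Now $\psi\coloneqq\ln\varphi$ is concave and $0\leq\psi'(n)\leq1/n$. For $0<z<1$, the logarithm of the ratio of the terms of ranks $n+1$ and $n$ in \eqref{e:W} lies in $[0,\psi'(n)-\psi'(n+2)]$. So the logarithm of the $n$-th term is within $2/n$ of $\ln W_\varphi(z)$, uniformly in $\varphi$.
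\end{proof}

\section{Sampling at ladder times and its consequences}

We begin with a smoothing lemma, which will take us from almost every starting point to every starting point. Its proof uses absolute continuity arguments in the spirit of \cite{BLM}.

\begin{lemma}\label{L:smooth}
If $\Lambda$ is a measurable set of paths that is invariant under time shifts, then $u(v)\coloneqq\pr(V_v\in\Lambda)$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
For every finite stopping time $S$, we have $u(v)=\E[u(\e^{-\xi_S}(v+I(S)))]$. Translations are continuous in $L^1(\R)$. So it is enough to find $S$, and a sigma-field for which $\xi_S$ is measurable and given which $I(S)$ has a density.

If $\Pi\neq0$, pick $\varepsilon>0$ with $\Pi(\{|y|>\varepsilon\})>0$. Let $S'<S$ be the first two times of jumps larger than $\varepsilon$ in modulus, and let $\xi'$ be $\xi$ with all such jumps removed. Condition on $\xi'$, $S$ and the sizes $\Delta',\Delta$ of the two jumps. Then $\xi_S$ is known, $S'$ is uniform on $(0,S)$, and
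$$I(S)=\int_0^{S'}\e^{\xi'_s}\dd s+\e^{\Delta'}\int_{S'}^S\e^{\xi'_s}\dd s$$
is a bi-Lipschitz function of $S'$.

If $\Pi=0$, then $\varsigma\neq0$ and we take $S=1$. On $[0,1]$, write $\xi_s=\xi'_s+N\sin(\pi s)$, with $N$ a non-degenerate Gaussian variable independent of $\xi'$. Given $\xi'$, the value $\xi_1$ is known, and $I(1)$ is a smooth function of $N$ with positive derivative.
\end{proof}

\begin{prop}\label{P:V}
Let $v>0$ and $g\in L^1(\mu)$, and assume that $g\circ V_v$ is a.s. locally integrable. Then
\begin{equation}\label{e:ergV}
\lim_{t\to\infty}\frac1t\int_0^{\sigma_t}g(V_v(s))\,\dd s=\langle\mu,g\rangle\qquad\text{a.s.}
\end{equation}
\end{prop}

\begin{proof}
We may assume $g\geq0$ and, by monotonicity, that $t$ runs over the integers.

\emph{A stationary sequence.} We have $V_v(\sigma_n)=M_nV_v(\sigma_{n-1})+Q_n$, where
$$M_n\coloneqq\e^{-(H_n-H_{n-1})}\quad\text{and}\quad Q_n\coloneqq\int_{\sigma_{n-1}}^{\sigma_n}\e^{\xi_s-H_n}\dd s$$
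are functions of $B_n$. Extend the blocks to an i.i.d. sequence indexed by $\mathbb Z$, and set
$$Z_n\coloneqq Q_n+M_nQ_{n-1}+M_nM_{n-1}Q_{n-2}+\cdots.$$
Since $\E(M_1)<1$, and $0<\E(Q_1)\leq1/\hat\phi(1)$ by Lemma \ref{L:back}(i), we have $0<Z_n<\infty$ a.s. The variable $Z_0$ is independent of $\xi$, and $\tilde V\coloneqq V_{Z_0}$ satisfies $\tilde V(\sigma_n)=Z_n$. For every $v\geq0$,
\begin{equation}\label{e:ratio}
\frac{V_v(t)}{\tilde V(t)}=\frac{v+I(t)}{Z_0+I(t)}\longrightarrow1\qquad\text{as }t\to\infty.
\end{equation}
The pair formed by $Z_n$ and $\int_{\sigma_{n-1}}^{\sigma_n}g(\tilde V(s))\dd s$ is a fixed function of $(B_n,B_{n-1},\ldots)$. These pairs therefore form a stationary ergodic sequence. By Birkhoff's theorem, for every Borel $g\geq0$,
\begin{equation}\label{e:cycle}
\lim_{n\to\infty}\frac1n\int_0^{\sigma_n}g(\tilde V(s))\,\dd s=\E\left(\int_0^{\sigma_1}g(\tilde V(s))\,\dd s\right)\eqqcolon\langle\mu^*,g\rangle\quad\text{a.s.}
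\end{equation}
For $g=g_z$ with $0<z<1$, \eqref{e:ratio} allows us to replace $\tilde V$ by $V_v$ in this limit, for any $v\geq0$. (Note that $V_0(s)\sim s$ as $s\to0$.)

\emph{Identification of $\mu^*$.} Let $N_q\coloneqq\max\{n:\sigma_n\leq\Theta/q\}$. As $\pr(N_q\geq n)=\e^{-n\kappa(q,0)}$, the variable $\kappa(q,0)N_q$ converges in law to $\Theta$ as $q\to0$. Hence
$$\Sigma_q\coloneqq\kappa(q,0)\int_0^{\Theta/q}g_z(V_0(s))\,\dd s$$
converges in law, in $[0,\infty]$, to $\langle\mu^*,g_z\rangle\Theta$. The function $w(v)\coloneqq\E\int_0^\infty\e^{-qs}g_z(V_v(s))\dd s$ is non-increasing, so the Markov property gives
$$\E(\Sigma_q^2)=2\kappa(q,0)^2\int_0^\infty\e^{-qs}\,\E\big[g_z(V_0(s))w(V_0(s))\big]\dd s\leq2\,\E(\Sigma_q)^2.$$
By Lemma \ref{L:back}(ii), $\Sigma_q$ stays bounded in $L^2$ as $q\to0$, and therefore $\langle\mu^*,g_z\rangle=\lim\E(\Sigma_q)=\langle\mu,g_z\rangle$. This holds for all $z\in(0,1)$, so $\mu^*=\mu$.

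\emph{Arbitrary starting points.} Let $\Lambda$ be the set of paths $\omega$ such that $\int_0^\infty g_{1/2}(\omega_s)\dd s=\infty$ and, for all sufficiently large $t_0$,
$$\lim_{t\to\infty}\frac{\int_{t_0}^tg(\omega_s)\dd s}{\int_{t_0}^tg_{1/2}(\omega_s)\dd s}=\frac{\langle\mu,g\rangle}{\langle\mu,g_{1/2}\rangle}.$$
This set is shift invariant, and $\tilde V\in\Lambda$ a.s. by \eqref{e:cycle}. By \eqref{e:ratio}, $V_v(\sigma_n)$ converges in law to $Z_0$. Lemma \ref{L:smooth} then yields
$$u(v)=\lim_{n\to\infty}\E[u(V_v(\sigma_n))]=\E[u(Z_0)]=1.$$
We already know \eqref{e:ergV} for $g_{1/2}$, so it follows for $g$.
\end{proof}

From now on, $U(0)$ is any positive variable independent of $\xi$ and $\sigma$. We call a Borel function $f$ \emph{admissible} if $f\in L^1(\nu)$ and $\int_0^t|f(U(s))|\dd s<\infty$ a.s. for all $t$. The second requirement only says that the occupation integrals make sense. It is automatic when $f$ is locally bounded. By (i) below, it is also automatic when the law of $U(0)$ is absolutely continuous with respect to $\nu$, as is the case for the stationary version considered in \cite{B}.

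\begin{theo}\label{T:erg}
\begin{enumerate}
\item[(i)] The process $U$ is Harris recurrent on $(0,\infty)$: from any starting point, it a.s. spends an infinite time in any given set of positive $\nu$-measure. The measure $\nu$ is invariant, and its total mass is $\E(H_1)\in(0,\infty]$.
\item[(ii)] Let $\ell(t)\coloneqq\inf\{s:H_s>t\}$. For every initial law and every admissible $f$,
$$\lim_{t\to\infty}\frac1{\ell(t)}\int_0^tf(U(s))\,\dd s=\langle\nu,f\rangle\qquad\text{a.s.}$$
\end{enumerate}
\end{theo}

\begin{proof}
We may condition on $U(0)=1/v$. Following \cite{Patie}, set
$$A(t)\coloneqq\int_0^t\frac{\dd s}{V_v(s)}=\ln\left(1+\frac{I(t)}v\right),$$
and let $T$ be the inverse of $A$. Then $T(t)=\tau(v(\e^t-1))$ and $U(t)=1/V_v(T(t))$. With $g(y)\coloneqq y^{-1}f(1/y)$, we thus have
\begin{equation}\label{e:tc}
\int_0^tf(U(s))\,\dd s=\int_0^{T(t)}g(V_v(s))\,\dd s.
\end{equation}

(ii) Choose $C$ with $\pr(|\ln Z_0|<C)>0$, and call $n$ good if $|\ln Z_n|<C$. We have $A(\sigma_n)=H_n+\ln(V_v(\sigma_n)/v)$. By \eqref{e:ratio}, there is therefore a finite random $C'$ such that $|A(\sigma_n)-H_n|\leq C'$ for all good $n$.

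Fix $c>1$. Good integers have positive density. So do the integers $n$ with $H_{n+1}-H_n>\delta$, if $\delta>0$ is small. Hence a.s., for all large $s$, the interval $[s,cs]$ contains a good integer and $H_{cs}-H_s>C'$. It follows that, for all large $s$,
$$A(\sigma_s)\leq H_{cs}+C'\leq H_{c^2s}\quad\text{and}\quad H_s\leq H_{cs}-C'\leq A(\sigma_{c^2s}).$$
Since $H_{\ell(t)/c}\leq t<H_{c\ell(t)}$, we get
$$\sigma_{\ell(t)/c^3}\leq T(t)\leq\sigma_{c^3\ell(t)}\qquad\text{for all large }t.$$
For $f\geq0$, combine this with \eqref{e:tc} and Proposition \ref{P:V}, and let $c\downarrow1$. The general case follows by linearity.

(i) Harris recurrence follows from (ii), applied to indicators of relatively compact sets. The total mass of $\nu$ is $\E(1/J)=\E(H_1)$. For invariance, start from $U(0)=1/Z_0$. Then $\zeta\coloneqq A(\sigma_1)$ is a stopping time of the time-changed filtration, and $U(\zeta)=1/Z_1$ has the law of $U(0)$. By \eqref{e:cycle} and \eqref{e:tc}, $\langle\nu,f\rangle=\E\int_0^\zeta f(U(s))\dd s$. Write $(P_t)$ for the semigroup of $U$. For $f\geq0$ bounded, the Markov property gives
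$$\langle\nu,P_tf\rangle=\E\int_t^{\zeta+t}f(U(s))\dd s\quad\text{and}\quad\E\int_\zeta^{\zeta+t}f(U(s))\dd s=\E\int_0^tf(U(s))\dd s<\infty.$$
Hence $\langle\nu,P_tf\rangle=\langle\nu,f\rangle$.
\end{proof}

\begin{rem}
By Harris recurrence, $\nu$ is the only sigma-finite invariant measure, up to a constant factor \cite{ADR}. When $\E(H_1)<\infty$, the Mellin transform of the corresponding entrance law was computed in \cite{PS}. Proposition \ref{P:V} also shows that $V$ is $\mu$-irreducible, a point raised in a footnote of \cite{B}.
\end{rem}

\section{On Sinai's condition}

For $r\geq1$ and $F$ bounded, measurable and of class $C^2$ near $0$, let
$$\G_rF\coloneqq\frac\beta rF'(0)+\frac{\varsigma^2}{2r^2}F''(0)+\int_\R\left(F\Big(\frac yr\Big)-F(0)-\frac yrF'(0)\one_{\{|y|\leq1\}}\right)\Pi(\dd y).$$
This is the value at $0$ of the generator of $\xi/r$ applied to $F$. Its natural scale is Pruitt's function
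$$h(r)\coloneqq\frac{\varsigma^2}{r^2}+\int_\R\Big(1\wedge\frac{y^2}{r^2}\Big)\Pi(\dd y)+\frac1r\left|\beta+\int_{1<|y|\leq r}y\,\Pi(\dd y)\right|.$$
We use the test functions
$$F_{\alpha,c}(y)\coloneqq(c-y)_+^\alpha-(1-y)_+^\alpha\qquad\text{and}\qquad F_*(y)\coloneqq\e^y\one_{\{y\leq1\}}.$$
For $\alpha\in[0,1]$, we say that \emph{condition $(S_\alpha)$} holds if, as $r\to\infty$:
\begin{itemize}
\item for $0<\alpha<1$: $\G_rF_{\alpha,c}=o(h(r))$ for every $c>0$;
\item for $\alpha=0$: $\Pi((r,2r])=o(h(r))$, and $\G_rF_*<0$ for all large $r$;
\item for $\alpha=1$: $\Pi((r,2r])=o(h(r))$, and $\G_rF_*>0$ for all large $r$.
\end{itemize}
The choice of $F_{\alpha,c}$ is suggested by the harmonicity of the ladder renewal function for $\xi$ killed on leaving a half-line \cite{Sil}.

\begin{theo}\label{T:Sinai}
For every $\alpha\in[0,1]$, the function $\phi$ is regularly varying at $0+$ with index $\alpha$ if and only if $(S_\alpha)$ holds.
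\end{theo}

The proof is by compactness, and requires some notation. Every Bernstein function can be written
$$\varphi(\lambda)=\int_{[0,\infty]}\frac{1-\e^{-\lambda y}}{1-\e^{-y}}\,p(\dd y),\qquad\lambda>0,$$
where $p$ has mass $\varphi(1)$, $p(\{0\})$ is the drift, and $p(\{\infty\})=\varphi(0)$ is the killing rate. Let $C_0^k$ be the space of $C^k$ functions on $\R$ that vanish at infinity together with their first $k$ derivatives. If $\hat\varphi$ is a second Bernstein function, represented by $\hat p$, we set for $F\in C_0^1$
$$\D_\varphi F(x)\coloneqq\int\frac{F(x+y)-F(x)}{1-\e^{-y}}\,p(\dd y),\quad\hD_{\hat\varphi}F(x)\coloneqq\int\frac{F(x-z)-F(x)}{1-\e^{-z}}\,\hat p(\dd z).$$
The integrands are extended to $0$ and $\infty$ by continuity. These two operators commute on $C_0^2$, and
\begin{equation}\label{e:kernel}
\hD_{\hat\varphi}\D_\varphi F(0)=\iint\frac{F(y-z)-F(y)-F(-z)+F(0)}{(1-\e^{-y})(1-\e^{-z})}\,p(\dd y)\hat p(\dd z).
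\end{equation}
The integrand in \eqref{e:kernel} is bounded by a constant times $\|F\|_{C^2}$. It is continuous on $[0,\infty]^2$, except possibly at $(\infty,\infty)$.

Suppose that $\varphi(-i\theta)\hat\varphi(i\theta)$ is the exponent of a possibly killed L\'evy process with generator $\LL$. Then
\begin{equation}\label{e:fact}
\LL=-\hD_{\hat\varphi}\D_\varphi\qquad\text{on }C_0^2,
\end{equation}
by Fourier inversion for $F\in C_c^\infty$, and then by density. Let $\hat H$ be a subordinator with exponent $\hat\varphi$ and renewal measure $\hat G$. Apply Dynkin's formula to $\D_\varphi F\in C_0^1$ and $-\hat H$, and let time go to $\infty$. We obtain, for $F\in C_0^2$,
\begin{equation}\label{e:Dynkin}
\LL F\geq0\text{ on }(-\infty,0]\quad\Longrightarrow\quad\D_\varphi F(0)=\int_{[0,\infty)}\LL F(-y)\,\hat G(\dd y).
\end{equation}

\begin{lemma}\label{L:rigid}
Let $0<\alpha<1$, and let $\LL$ be the generator of a possibly killed L\'evy process that satisfies \eqref{e:fact} for some Bernstein functions $\varphi,\hat\varphi$. Then $\LL F_{\alpha,c}(0)=0$ for all $c>0$ if and only if $\varphi(\lambda)=\varphi(1)\lambda^\alpha$.
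\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty((0,\infty))$, the function
$$F_\chi(x)\coloneqq\int_0^\infty\chi(x+s)s^{\alpha-1}\dd s=-\frac1\alpha\int_0^\infty\chi'(c)F_{\alpha,c}(x)\,\dd c$$
belongs to $C_0^2$. The map $c\mapsto\LL F_{\alpha,c}(0)$ is continuous and vanishes at $c=1$. So it vanishes identically if and only if $\LL F_\chi(0)=0$ for all $\chi$.

If $\varphi(\lambda)=\varphi(1)\lambda^\alpha$, then $F_\chi$ is a multiple of the potential of $\chi$ for the stable subordinator, and $\D_\varphi F_\chi=-\varphi(1)\Gamma(\alpha)\chi$. This vanishes on a neighborhood of $(-\infty,0]$, whence $\LL F_\chi(0)=0$.

Conversely, assume $\LL F_\chi(0)=0$ for all $\chi$. For $x\leq0$, the function $\chi(x+\cdot)$ is again supported in $(0,\infty)$, so $\LL F_\chi(x)=0$. By \eqref{e:Dynkin}, $\D_\varphi F_\chi(0)=0$.

Now fix $\lambda>0$ and take $\chi(c)=\e^{-\lambda c}-\e^{-c}$ on $[0,\infty)$. Since $\chi(0)=0$, smooth cut-offs give $\chi_n\in C_c^\infty((0,\infty))$ such that $(\chi_n,\chi_n')\to(\chi,\chi')$ pointwise on $(0,\infty)$ and $|\chi_n(c)|+|\chi_n'(c)|\leq C\e^{-\varepsilon c}$. Then $F_{\chi_n}$ and $F'_{\chi_n}$ converge boundedly on $[0,\infty)$ to
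$$F_\chi(x)=\Gamma(\alpha)\left(\lambda^{-\alpha}\e^{-\lambda x}-\e^{-x}\right)$$
and its derivative. By dominated convergence $\D_\varphi F_\chi(0)=0$, that is, $\lambda^{-\alpha}\varphi(\lambda)=\varphi(1)$.
\end{proof}

We now rescale. Set
$$\phi_r(\lambda)\coloneqq\frac{\phi(\lambda/r)}{\phi(1/r)},\quad\hat\phi_r(\lambda)\coloneqq\frac{\hat\phi(\lambda/r)}{\hat\phi(1/r)},\quad\rho(r)\coloneqq\phi(1/r)\hat\phi(1/r),\quad\K_r\coloneqq\frac{\G_r}{\rho(r)}.$$
The measures $p_r,\hat p_r$ representing $\phi_r,\hat\phi_r$ are probability measures. By \eqref{e:WH} and \eqref{e:fact},
\begin{equation}\label{e:Kr}
\K_rF=-\hD_{\hat\phi_r}\D_{\phi_r}F(0),\qquad F\in C_0^2.
\end{equation}
We write $\asymp$ when a ratio is bounded away from $0$ and $\infty$. Estimates close to the next one, with the same argument for the lower bound on $h$, appear in Grzywny \cite{Grz}.

\begin{lemma}\label{L:h}
We have $h(r)\asymp\rho(r)$ for $r\geq1$.
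\end{lemma}

\begin{proof}
Let $F_1(y)\coloneqq-1/(1+y^2)$ and $F_2(y)\coloneqq y/(1+y^2)$. The sum of the first two terms of $h(r)$ is at most $2\G_rF_1$. Since $|F_2(y)-y\one_{\{|y|\leq1\}}|\leq1\wedge y^2$, the third term differs from $|\G_rF_2|$ by at most that sum. Hence
\begin{equation}\label{e:hF}
h(r)\leq4\G_rF_1+|\G_rF_2|,
\end{equation}
and the right-hand side is $O(\rho(r))$ by \eqref{e:Kr} and \eqref{e:kernel}.

In the other direction, Pruitt's inequality \cite{Pru} states that $\pr(\sup_{s\leq t}|\xi_s|>r)\leq Cth(r)$. Together with \eqref{e:WH2} for $\lambda=\lambda'=1/r$ and $q\to0$, it gives
$$\frac1{2Ch(r)}\leq\int_0^\infty\pr\Big(\sup_{s\leq t}|\xi_s|\leq r\Big)\dd t\leq\frac{\e^3}{\rho(r)}.\qedhere$$
\end{proof}

Next we record what happens in the limit. Some care is needed, because of the discontinuity at $(\infty,\infty)$ in \eqref{e:kernel}.

\begin{lemma}\label{L:lim}
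Every sequence $r\to\infty$ has a subsequence along which the following hold.
\begin{enumerate}
\item[(i)] $p_r$ and $\hat p_r$ converge weakly on $[0,\infty]$. Consequently, $\phi_r$ and $\hat\phi_r$ converge on $(0,\infty)$ to Bernstein functions $\varphi$ and $\hat\varphi$.
\item[(ii)] There is a L\'evy process, killed at some rate $q\geq0$ and with generator $\LL$, such that $\K_rF\to\LL F(0)$ for every continuous $F$ that vanishes at infinity and is $C^2$ near $0$.
\item[(iii)] If $q=0$ or $\varphi(0)=0$, then \eqref{e:fact} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the compactness of $[0,\infty]$. For (ii), write $\K_r$ in Khintchine's form
$$\K_rF=F'(0)\,\K_rF_2+\int\big(F(y)-F(0)-F'(0)F_2(y)\big)\frac{1+y^2}{y^2}\,\eta_r(\dd y),$$
where $\eta_r$ is a positive measure with mass $\K_rF_1$. The integrand extends continuously to the one-point compactification of $\R$, with values $F''(0)/2$ at $0$ and $-F(0)$ at $\infty$. Both $\K_rF_1$ and $\K_rF_2$ are bounded. So we may assume that $\K_rF_2$ converges and that $\eta_r$ converges weakly to some $\eta$. This proves (ii), with $q=\eta(\{\infty\})$.

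For (iii), Lemma \ref{L:h} and \eqref{e:hF} give a constant $C$ such that, for all $K\geq1$,
$$\phi_r(1/K)\hat\phi_r(1/K)=\frac{\rho(Kr)}{\rho(r)}\leq C\big(\K_r[F_1(\cdot/K)]+|\K_r[F_2(\cdot/K)]|\big).$$
Letting first $r\to\infty$ and then $K\to\infty$, we get $\varphi(0)\hat\varphi(0)\leq Cq$. Under either assumption of (iii), we thus have $\varphi(0)\hat\varphi(0)=0$. The limit of $p_r\otimes\hat p_r$ then has no atom at $(\infty,\infty)$, and we may pass to the limit in \eqref{e:Kr} by \eqref{e:kernel}. This is \eqref{e:fact} at the point $0$, and hence at every point by translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sinai} for $0<\alpha<1$]
By Lemma \ref{L:h}, condition $(S_\alpha)$ means that $\LL F_{\alpha,c}(0)=0$ for all $c>0$ and all limits $\LL$ in Lemma \ref{L:lim}. Regular variation with index $\alpha$ means that $\varphi(\lambda)=\lambda^\alpha$ for all limits $\varphi$.

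If $\varphi(\lambda)=\lambda^\alpha$, then $\varphi(0)=0$. So \eqref{e:fact} holds, and Lemma \ref{L:rigid} gives $\LL F_{\alpha,c}(0)=0$.

Conversely, suppose that $\LL F_{\alpha,c}(0)=0$ for all $c>0$. If $q>0$, the Wiener-Hopf factorization \eqref{e:WH} of the limit process itself gives $\LL=-\hD_{\hat\varphi^*}\D_{\varphi^*}$ for Bernstein functions with $\varphi^*(0)\hat\varphi^*(0)=q>0$. This is impossible, as Lemma \ref{L:rigid} forces $\varphi^*(0)=0$. Hence $q=0$, so \eqref{e:fact} holds, and Lemma \ref{L:rigid} gives $\varphi(\lambda)=\lambda^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sinai} for $\alpha\in\{0,1\}$]
Let $m$ be the L\'evy measure of $H$. Let $\hat G$ now be the renewal measure associated with $\hat\phi$, and $\hat G(x)\coloneqq\hat G([0,x])$. We use the standard estimates $\hat G(x)\asymp1/\hat\phi(1/x)$ and $\hat G([x,x+r])\leq\hat G(r)$; see \cite[Chapter 1]{Be2}. Applying \eqref{e:Dynkin} to non-negative $F\in C_c^\infty((0,\infty))$ yields Vigon's identity \cite{Vig}:
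\begin{equation}\label{e:Vigon}
m(E)=\int_{[0,\infty)}\Pi(y+E)\,\hat G(\dd y),\qquad E\subset(0,\infty)\text{ Borel}.
\end{equation}

\emph{Step 1: $\Pi((r,2r])=o(\rho(r))$ if and only if $m((r,2r])=o(\phi(1/r))$.} The ``if'' part follows from $m((r/2,2r])\geq\hat G(r/2)\Pi((r,2r])$. For the converse, fix $K>1$ and let
$$\bar r\coloneqq\inf\{x:\hat G(x)>K\hat G(r)\}\in[r,\infty].$$
Take $E=(r,2r]$ in \eqref{e:Vigon}. Since $\rho$ is non-increasing, the integral over $y<\bar r$ is at most
$$K\hat G(r)\sup_{x\geq r}\Pi((x,2x])=\hat G(r)\,o(\rho(r))=o(\phi(1/r)).$$
If $\bar r<\infty$, then by Fubini's theorem and Lemma \ref{L:h}, the integral over $y\geq\bar r$ is at most
$$\hat G(r)\Pi((\bar r,\infty))\leq\hat G(r)h(\bar r)\leq C\phi(1/r)\frac{\hat G(r)}{\hat G(\bar r)}\leq\frac CK\,\phi(1/r).$$
As $K$ is arbitrary, the claim follows.

\emph{Step 2: $m((r,2r])=o(\phi(1/r))$ if and only if $\phi$ is regularly varying with index $0$ or $1$.} On $(0,\infty)$, we have $p_r(\dd y)=(1-\e^{-y})m(r\,\dd y)/\phi(1/r)$. So the condition on $m$ says that every limit of $p_r$ is carried by $\{0,\infty\}$. Equivalently, every limit of $\phi_r$ has the form $k+(1-k)\lambda$. This is the case when $\phi$ is regularly varying with index $0$ or $1$.

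Conversely, assume that all limits have this form, and put $k(r)\coloneqq2-\phi_r(2)\in[0,1]$. From $\phi_{2r}(2)=1/\phi_r(1/2)$, we deduce that
$$k(2r)=\frac{2k(r)}{1+k(r)}+o(1).$$
If $k(r)\to0$, the index is $1$. Otherwise there are $\delta\in(0,1)$ and arbitrarily large $r_0$ with $k(r_0)\geq\delta$. Since $2\delta/(1+\delta)>\delta$, for $r_0$ large enough we get $k(2^nr_0)\geq\delta$ for all $n$, by induction. Then $l\coloneqq\liminf_nk(2^nr_0)$ is positive and solves $l=2l/(1+l)$, so $l=1$. Thus $\phi_{2^nr_0}(2)\to1$, and $\phi$, being monotone, is slowly varying.

\emph{Step 3: the sign.} Assume that the equivalent conditions above hold. Choose $F\geq0$ in $C_0^2$, equal to $F_*$ outside $(1,2)$. Then $\K_rF-\K_rF_*\to0$. The functions $w_r\coloneqq-\hD_{\hat\phi_r}F$ are uniformly bounded, equal to $\e^x$ for $x\leq1$, and non-positive for $x\geq2$. By \eqref{e:Kr},
$$\K_rF=\D_{\phi_r}w_r(0)=\int_{[0,\infty]}\frac{w_r(y)-1}{1-\e^{-y}}\,p_r(\dd y).$$
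The integrand is uniformly bounded, equals $\e^y$ on $[0,1]$, and is at most $-1$ on $[2,\infty]$. If the index is $1$, then $p_r\to\delta_0$ and $\K_rF_*\to1$. If the index is $0$, then $p_r\to\delta_\infty$ and $\limsup\K_rF_*\leq-1$. Together with Steps 1 and 2 and Lemma \ref{L:h}, this proves the theorem.
\end{proof}

\section{On the Darling-Kac theorem}

For $0<\alpha\leq1$, let $(\M_\alpha(s))_{s\geq0}$ be the inverse of a subordinator with Laplace exponent $\lambda^\alpha$, and put $\M_\alpha\coloneqq\M_\alpha(1)$. Let $\M_0$ be standard exponential. For every $\alpha\in[0,1]$, the variable $\M_\alpha$ has the Mittag-Leffler law, with moments $n!/\Gamma(1+n\alpha)$. It is constant only for $\alpha=1$.

Here is our main result. We stress that $\xi$ may oscillate, and that nothing is assumed about the function $a$.

\begin{theo}\label{T:DK}
Fix any initial law for $U$, and an admissible $f$ with $\langle\nu,f\rangle\neq0$. The three statements below are equivalent.
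\begin{enumerate}
\item[(i)] There is a function $a:(0,\infty)\to(0,\infty)$ such that $a(t)^{-1}\int_0^tf(U(s))\dd s$ converges in law, as $t\to\infty$, to a real random variable that is not a.s. zero.
\item[(ii)] $\phi$ is regularly varying at $0+$ with some index $\alpha\in[0,1]$.
\item[(iii)] The triple $(\beta,\varsigma^2,\Pi)$ satisfies $(S_\alpha)$ for some $\alpha\in[0,1]$.
\end{enumerate}
When they hold, the indices in (ii) and (iii) agree, $a(t)\phi(1/t)$ has a limit in $(0,\infty)$, and
$$\phi(1/t)\int_0^tf(U(s))\,\dd s\ \Longrightarrow\ \langle\nu,f\rangle\,\M_\alpha.$$
In particular, the limit is non-degenerate if and only if $\alpha<1$. For $\alpha>0$, we have moreover, in the topology of locally uniform convergence,
$$\left(\phi(1/t)\int_0^{st}f(U(y))\,\dd y\right)_{s\geq0}\Longrightarrow\big(\langle\nu,f\rangle\,\M_\alpha(s)\big)_{s\geq0}.$$
\end{theo}

\begin{proof}
The equivalence of (ii) and (iii) is Theorem \ref{T:Sinai}. By Theorem \ref{T:erg}(ii) and Slutsky's lemma, we may replace $\int_0^tf(U(s))\dd s$ by $\langle\nu,f\rangle\ell(t)$ in the one-dimensional statements. What remains is the theorem of Darling and Kac \cite{DK} and its converse for an inverse subordinator (see \cite{Bin} and \cite[Section 8.11]{BGT}). We include a proof, in order to cover arbitrary $a$ and the boundary indices.

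Put $Y_t\coloneqq\phi(1/t)\ell(t)$. Markov's inequality, applied to $\exp(-H_{y/\phi(1/t)}/t)$ and to its complement to $1$, gives
\begin{equation}\label{e:tight}
\pr(Y_t>y)\leq\e^{1-y}\quad\text{and}\quad\pr(Y_t<y)\leq2y,\qquad t,y>0.
\end{equation}
Moreover, $\pr(H_s\leq t\Theta/\lambda)=\e^{-s\phi(\lambda/t)}$, so that
\begin{equation}\label{e:exp}
\ell(t\Theta/\lambda)\text{ is exponential with parameter }\phi(\lambda/t).
\end{equation}

Assume (ii). The subordinator $(t^{-1}H_{y/\phi(1/t)})_{y\geq0}$ has exponent $\phi_t(\lambda)\to\lambda^\alpha$, and its inverse is $(\phi(1/t)\ell(st))_{s\geq0}$. If $\alpha=0$, the extended continuity theorem for Laplace transforms gives $\pr(H_{y/\phi(1/t)}\leq t)\to\e^{-y}$, that is, $Y_t\Rightarrow\M_0$. If $\alpha>0$, the limit subordinator is strictly increasing. The inverses then converge to $\M_\alpha(\cdot)$ in finite-dimensional distributions, and also locally uniformly, because they are monotone and the limit is continuous. By Theorem \ref{T:erg}(ii), for every $\varepsilon>0$ there is a finite random $C_\varepsilon$ such that
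$$\sup_{s\leq K}\left|\int_0^{st}f(U(y))\dd y-\langle\nu,f\rangle\ell(st)\right|\leq C_\varepsilon+\varepsilon\ell(Kt)\qquad\text{for all }K,t>0.$$
This transfers the functional convergence to $U$. We have proved (i) and both limit statements.

Assume (i), so that $\ell(t)/a(t)\Rightarrow Y$ with $Y$ finite and not a.s. zero. By \eqref{e:tight}, $a(t)\phi(1/t)$ stays bounded away from $0$ and $\infty$ as $t\to\infty$. Hence $Y>0$ a.s., and by uniform integrability, $G(t)\coloneqq\E(\ell(t))\sim\E(Y)a(t)$. We may therefore take $a=G$.

The functions $x\mapsto\phi(1/t)G(xt)$ are non-decreasing. They are bounded by $\e(1\vee x)$, thanks to \eqref{e:tight} and the concavity of $\phi$. Let $\psi$ be their limit along some sequence $t\to\infty$, as provided by Helly's theorem. Along that sequence, $\phi(1/t)\ell(xt)\Rightarrow\psi(x)Y$ for a.e. $x$. By \eqref{e:exp}, the product $\psi(\Theta)Y$, with independent factors, is standard exponential.

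The characteristic function $\Gamma(1+i\theta)$ of $\ln\Theta$ has no zeros. So the law of $Y$ determines that of $\psi(\Theta)$, and hence determines the non-decreasing function $\psi$ a.e. Thus $\psi$ does not depend on the sequence. By \eqref{e:exp} and dominated convergence, for every $\lambda>0$,
$$\frac{\phi(1/t)}{\phi(\lambda/t)}=\E\big[\phi(1/t)G(t\Theta/\lambda)\big]\longrightarrow\E[\psi(\Theta/\lambda)]\in(0,\infty).$$
So $\phi$ is regularly varying, and its index lies in $[0,1]$ by concavity. Finally $\phi(1/t)G(t)=\E(Y_t)\to\E(\M_\alpha)$, which gives the claim about $a$.
\end{proof}

In the setting of \cite{B}, the criterion involves only the right tail $\bar\Pi(x)\coloneqq\Pi((x,\infty))$, however large the negative jumps may be.

\begin{cor}\label{C:drift}
Suppose that $\xi$ drifts to $\infty$, and normalize the local time by $\hat\phi(0)=1$. Let $f$ be as in Theorem \ref{T:DK}. Then \eqref{e:occ} has a non-degenerate limit law for some function $a$ if and only if $\bar\Pi$ is regularly varying at $\infty$ with index $-\alpha$ for some $\alpha\in[0,1)$. In that case,
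$$\Gamma(1-\alpha)\,\bar\Pi(t)\int_0^tf(U(s))\,\dd s\ \Longrightarrow\ \langle\nu,f\rangle\,\M_\alpha.$$
\end{cor}

\begin{proof}
Here $\hat G$ is a probability measure. With $\bar m(x)\coloneqq m((x,\infty))$, \eqref{e:Vigon} gives
$$\hat G(K)\,\bar\Pi(x+K)\leq\bar m(x)\leq\bar\Pi(x)\qquad\text{for all }K,x>0.$$
So if one of $\bar m$ and $\bar\Pi$ is regularly varying, then $\bar m\sim\bar\Pi$. For $\alpha\in[0,1)$, Karamata's Tauberian theorem and the monotone density theorem show that $\phi$ has index $\alpha$ at $0+$ if and only if $\bar m$ has index $-\alpha$ at $\infty$, and that $\phi(1/t)\sim\Gamma(1-\alpha)\bar m(t)$ in that case.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] In the setting of Corollary \ref{C:drift}, \eqref{e:WH} gives $\Psi(\theta)=\phi(-i\theta)(1+o(1))$ as $\theta\to0$. So $\xi_t/b(t)$ and $H_t/b(t)$ have the same limit laws, and we recover Theorem 4.1 of \cite{B}.

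\item[(ii)] Here are two oscillating examples. If $\xi$ is strictly stable with index $\gamma$ and $0<\pr(\xi_1>0)<1$, then $\alpha=\gamma\,\pr(\xi_1>0)$. If $\xi$ is centered, has no negative jumps, and $\bar\Pi(x)\sim1/(x\ln^2x)$, then $\hat G$ is a multiple of Lebesgue measure. By \eqref{e:Vigon}, $\bar m(x)$ is then asymptotically proportional to $1/\ln x$, so the limit law is exponential with $a(t)=\ln t$.

\item[(iii)] Attraction of $\xi$ to a strictly stable law is not necessary. Let $0<\alpha<1$, $\varepsilon_k\coloneqq2^{-4^k}$ and $\hat\varphi(\lambda)\coloneqq\sum_{k\geq1}\varepsilon_k^{1/2}\lambda/(\lambda+\varepsilon_k)$. Both $\lambda^\alpha$ and $\hat\varphi$ have decreasing L\'evy densities. By Vigon's theorem on philanthropy (see \cite[Section 6.6]{Kyp}), there is then a L\'evy process with $\phi(\lambda)=\lambda^\alpha$ and $\hat\phi=\hat\varphi$. Theorem \ref{T:DK} applies with $a(t)=t^\alpha$. However, $\hat\varphi(\lambda)$ is of order $\lambda^{1/2}$ at $\lambda=\varepsilon_k$, and of order $\lambda^{3/4}$ at $\lambda=\varepsilon_k^2$. By Lemma \ref{L:h}, $\ln h(r)/\ln r$ has no limit, which rules out a non-degenerate limit for $\xi_t/b(t)$.

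\item[(iv)] Even when $(S_\alpha)$ fails for every $\alpha$, Theorem \ref{T:erg}(ii) and \eqref{e:tight} show that $1/\phi(1/t)$ is the exact order of magnitude, in probability, of $\int_0^tf(U(s))\dd s$. After division by $\langle\nu,f\rangle$, the limit laws along subsequences are those of $\phi(1/t)\ell(t)$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AI} G.~Alsmeyer and A.~Iksanov. Recurrence and transience of random difference equations in the critical case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 59(2):606--620, 2023.

\bibitem{ADR} J.~Az\'ema, M.~Kaplan-Duflo and D.~Revuz. Mesure invariante sur les classes r\'ecurrentes des processus de Markov. \emph{Z. Wahrsch. Verw. Gebiete}, 8:157--181, 1967.

\bibitem{BBE} M.~Babillot, P.~Bougerol and L.~\'Elie. The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case. \emph{Ann. Probab.}, 25(1):478--493, 1997.

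\bibitem{Be} J.~Bertoin. \emph{L\'evy processes}. Cambridge University Press, 1996.

\bibitem{Be2} J.~Bertoin. Subordinators: examples and applications. In \emph{Lectures on probability theory and statistics (Saint-Flour, 1997)}, Lecture Notes in Math. 1717, pages 1--91. Springer, 1999.

\bibitem{B} J.~Bertoin. Ergodic aspects of some Ornstein-Uhlenbeck type processes related to L\'evy processes. arXiv:1706.08421, 2017.

\bibitem{BLM} J.~Bertoin, A.~Lindner and R.~Maller. On continuity properties of the law of integrals of L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XLI}, pages 137--159. Springer, 2008.

\bibitem{BY1} J.~Bertoin and M.~Yor. On subordinators, self-similar Markov processes and some factorizations of the exponential variable. \emph{Electron. Comm. Probab.}, 6:95--106, 2001.

\bibitem{BY2} J.~Bertoin and M.~Yor. The entrance laws of self-similar Markov processes and exponential functionals of L\'evy processes. \emph{Potential Anal.}, 17(4):389--400, 2002.

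\bibitem{Bin} N.~H. Bingham. Limit theorems for occupation times of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 17:1--22, 1971.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular variation}. Cambridge University Press, 1989.

\bibitem{CC} M.~E. Caballero and L.~Chaumont. Weak convergence of positive self-similar Markov processes and overshoots of L\'evy processes. \emph{Ann. Probab.}, 34(3):1012--1034, 2006.

\bibitem{CR} M.~E. Caballero and V.~Rivero. On the asymptotic behaviour of increasing self-similar Markov processes. \emph{Electron. J. Probab.}, 14:865--894, 2009.

\bibitem{CKPR} L.~Chaumont, A.~Kyprianou, J.~C. Pardo and V.~Rivero. Fluctuation theory and exit systems for positive self-similar Markov processes. \emph{Ann. Probab.}, 40(1):245--279, 2012.

\bibitem{DK} D.~A. Darling and M.~Kac. On occupation times for Markoff processes. \emph{Trans. Amer. Math. Soc.}, 84:444--458, 1957.

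\bibitem{GOT} P.~Greenwood, E.~Omey and J.~L. Teugels. Harmonic renewal measures and bivariate domains of attraction in fluctuation theory. \emph{Z. Wahrsch. Verw. Gebiete}, 61:527--539, 1982.

\bibitem{Grz} T.~Grzywny. First exit times from a bounded interval for L\'evy processes. arXiv:1911.05022, 2019.

\bibitem{Kyp} A.~E. Kyprianou. \emph{Fluctuations of L\'evy processes with applications}. Springer, second edition, 2014.

\bibitem{La} J.~Lamperti. Semi-stable Markov processes. I. \emph{Z. Wahrsch. Verw. Gebiete}, 22:205--225, 1972.

\bibitem{Patie} P.~Patie. $q$-invariant functions for some generalizations of the Ornstein-Uhlenbeck semigroup. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 4:31--43, 2008.

\bibitem{PS} P.~Patie and M.~Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.}, 23, no.~75, 2018. arXiv:1604.05960.

\bibitem{Pru} W.~E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.}, 9(6):948--956, 1981.

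\bibitem{Riv} V.~Rivero. Sina\u{\i}'s condition for real valued L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 43(3):299--319, 2007.

\bibitem{Riv2} V.~Rivero. Entrance laws for positive self-similar Markov processes. arXiv:1507.05229, 2015.

\bibitem{Sil} M.~L. Silverstein. Classification of coharmonic and coinvariant functions for a L\'evy process. \emph{Ann. Probab.}, 8(3):539--575, 1980.

\bibitem{Uch} K.~Uchiyama. Estimates of potential functions of random walks on $\mathbb Z$ with zero mean and infinite variance and their applications. arXiv:1802.09832, 2018.

\bibitem{Vig} V.~Vigon. Votre L\'evy rampe-t-il? \emph{J. London Math. Soc. (2)}, 65(1):243--256, 2002.

\end{thebibliography}
\end{document}
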